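\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\U}{\mathrm{U}}

\begin{document}

\title[Local densities of ramified hermitian lattices: a short proof]
{A short proof of the local density formula for ramified hermitian lattices in residue characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/\mathbb{Q}_2$ be unramified and let $E/F$ be a ramified quadratic extension whose different has exponent $2$. S.~Cho constructed the smooth integral model of the unitary group of a hermitian lattice over $E$, found the maximal reductive quotient of its special fiber, and deduced the local density.

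We give a short, self-contained proof of all three results. We adapt a factorization of isometries, used by Cho, Lee and Lee for quadratic lattices, and show that the factors span a ring in which one equation defines the smooth model. A determinant then separates the components of the special fiber. Only the final evaluation of one exponent uses any hypothesis on the ramified dyadic extension $E/F$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Introduction}
Definite hermitian lattices that are isometric at every place of a number field need not be isometric. The mass of a genus counts the resulting classes, each weighted by the reciprocal of the order of its automorphism group. The mass formula reduces this count to the computation of local densities. The most delicate of these occur at the places above $2$ that ramify in the quadratic extension.

Gan and Yu \cite{GY} expressed the local density through the special fiber of a smooth integral model of the isometry group. They determined this model in odd residue characteristic and for unramified hermitian lattices. Cho carried out their program over an unramified extension $F$ of $\mathbb{Q}_2$, first for quadratic lattices \cite{C1} and then for hermitian lattices over a ramified extension $E/F$. The exponent $d$ of the different of $E/F$ is either $2$ (\textit{Case 1}, treated in \cite{C2}) or $3$ (\textit{Case 2}, treated in \cite{C3}). The proof in \cite{C2} starts from normal forms for the Jordan components, and it counts the components of the special fiber by solving matrix equations block by block in a long appendix.

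Cho also gave an iterative construction of smooth models over any local field \cite{C4}, without determining their special fibers in general. Recently Cho, Lee and Lee \cite{CLL} found the special fiber and the local density for every dyadic \emph{quadratic} lattice. They factor isometries into elementary ones that move in connected families. Theirs is the closest work to the present paper.

Our purpose is to give a short proof of the main results of \cite{C2}, which are Theorems 3.8, 4.12 and 5.2 there and Theorems \ref{model}, \ref{main} and \ref{density} here. In \textit{Case 1} they read as follows. Let $L=\bigoplus L_i$ be a Jordan splitting, with $L_i$ of scale $(\pi^i)$ and rank $n_i$. Put $n=\sum n_i$, and let $f$ be the order of the residue field $\kappa$. The special fiber $\tilde G$ of an explicit smooth model $\underline G$ has maximal reductive quotient $\prod_i G_i\times(\mathbb{Z}/2\mathbb{Z})^{\beta}$. Here the $G_i$ are the symplectic and orthogonal groups listed in Lemma \ref{caseone}, and $\beta$ counts the even $j$ with $L_j$ of type I and $L_{j+2}$ of type II. The local density is
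\[
\beta_L=f^{N-n^2}\,\#\tilde G(\kappa)=2^{\beta}f^{N}\prod_i f^{-\dim G_i}\,\#G_i(\kappa),
\]
where
\begin{equation}\label{N}
N=\sum_{i<j}i\,n_in_j+\sum_i i\binom{n_i}{2}+\sum_i\Bigl(\Bigl\lfloor \frac i2\Bigr\rfloor+1\Bigr)n_i-\sum_{L_i\text{ of type I}}n_i .
\end{equation}

We now outline the proof. Every isometry of $L$ is a product of elementary isometries $1-vc^{-1}v^*$, where $v$ consists of one or two vectors of a canonical sublattice $B_i$. This has two consequences.
\begin{enumerate}
\item The operators $\pi^{-i}vw^*$ with $v,w\in B_i$ span a ring $\m$, and every isometry lies in $1+\m$. The equation $x+x^*+x^*x=0$, read in the lattice $\{y+y^*:y\in\m\}$, defines the smooth model. The action of $\m$ on the $B_i$ shows that $\tilde G\to\prod G_i$ is smooth with unipotent kernel.
\item The elementary isometries are parametrized by open subsets of affine spaces. This gives generators for the component group of $\tilde G$, and some relations among them.
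\end{enumerate}
To see that there are no further relations, we correct the determinant of a corner of an isometry so that it has norm one. Its class in a quotient of order two of the norm-one group is the character that we need.

The argument uses no normal forms, no classification of lattices, and no result of \cite{C2} or \cite{CLL}. It applies to every ramified quadratic extension of every finite extension of $\mathbb{Q}_2$, so we write it in that generality. In general $N$ is the difference of the lengths of two explicit modules. We evaluate it in terms of the $n_i$ only when $d=2$.

Section 2 fixes the notation. We construct $\underline G$ in Section 3, describe $\tilde G$ in Section 4, and compute the density in Section 5. Appendix A checks that our model and characters coincide with those of \cite{C2}, and works out the lattice of rank one.

\subsection{Acknowledgement of earlier ideas}
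Lemma \ref{factor} is an integral form of Wall's factorization \cite{W}. This lemma and Lemma \ref{generators} are the hermitian versions of \cite[Sections 3 and 4]{CLL}. The relation obtained by rescaling a vector and the orthogonal tangent vectors in Theorem \ref{phi} also have counterparts in \cite{CLL}, and $\m$ is an associative analogue of the Lie lattice $\sum\pi^{-i}\bigwedge^2B_i$ found there. Generators of local unitary groups were obtained earlier in \cite{BHM}. The Jacobian argument in Theorem \ref{model} is that of \cite{GY}. The additivity used in Lemma \ref{ring}(b) and the descent in Remark \ref{base} appear in \cite{C4}. The map $\sgn$ of Section 4.2 is the Kottwitz homomorphism of the norm-one torus; determinants of lattice isometries are studied in \cite{K}.

We depart from \cite{CLL} at three points. That paper takes the smooth model from \cite{C4} and the theory of smoothening, proves unipotence by lifting elements of odd order, and excludes further relations by unramified descent and Gauss sums. Here the ring $\m$ replaces the first two steps, and Lemma \ref{character} replaces the third.

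\section{Hermitian lattices and notations}

\subsection{Notations}
\begin{itemize}
\item $F$ is a finite extension of $\mathbb{Q}_2$, with ring of integers $A$, maximal ideal $\p$, and residue field $\kappa$ of order $f$.
\item $E/F$ is a ramified quadratic extension, with ring of integers $B$, uniformizer $\pi$, conjugation $a\mapsto\bar a$ and trace $\Tr$. We normalize $\ord\pi=1$ and put $d=\ord(\pi-\bar\pi)\geq2$. In \textit{Case 1} we have $d=2$.
\item $T_i=\Tr(\pi^iB)=\p^{\lfloor (i+d)/2\rfloor}$, see \cite[Chapter III, \S3]{S}. Thus $T_i\subset\pi^{i+1}B$ and $T_{i+2}=\p T_i$.
\item An integer $i$ is \emph{symplectic} if $i\equiv d \bmod 2$, and \emph{orthogonal} otherwise. If $i$ is symplectic, then $T_{i+1}=T_i$, and some $\theta_i\in F\cdot(\pi-\bar\pi)$ has order $i$ and trace zero. If $i$ is orthogonal, then $T_{i+1}=\p T_i$.
\item $L$ is a free $B$-module of rank $n$, and $h:L\times L\to B$ is a hermitian form, linear in the second variable and nondegenerate on $V=L\otimes_AF$. Its isometry group is $\U(L)$.
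\item We fix a Jordan splitting $L=\bigoplus_iL_i$. This is an orthogonal decomposition in which $L_i$ has a Gram matrix in $\pi^i\mathrm{GL}_{n_i}(B)$, with $n_i=0$ allowed \cite[Section 4]{J}.
\item A star denotes the adjoint of an endomorphism of $V$, or the conjugate transpose of a matrix. We view $v=(v_1,\dots,v_r)\in V^r$ as a map $E^r\to V$, with adjoint $v^*:z\mapsto(h(v_a,z))_a$. So $v^*v$ is the Gram matrix of $v$, and for single vectors $vw^*$ is the map $z\mapsto h(w,z)v$.
\end{itemize}
Splitting a hermitian matrix along its diagonal shows that
\begin{equation}\label{trace}
\{c+c^*:c\in\pi^i\mathrm{M}_r(B)\}=\{y\in\pi^i\mathrm{M}_r(B): y=y^*,\ y_{aa}\in T_i\text{ for all }a\}.
\end{equation}
For standard facts on linear algebraic groups, including Lang's theorem, we refer to \cite{B}.

\subsection{Lattices}
For $i\in\mathbb{Z}$ put
\begin{align}
A_i&=\{x\in L:h(x,L)\subset\pi^iB\}=\textstyle\bigoplus_j\pi^{\max\{0,i-j\}}L_j,\label{Ai}\\
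B_i&=\{x\in A_i:h(x,x)\in T_i\},\notag\\
Z_i&=\{x\in B_i:h(x,B_i)\subset\pi^{i+1}B,\ h(x,x)\in T_{i+1}\}.\notag
\end{align}
These are $B$-lattices of rank $n$, because $h(x+y,x+y)=h(x,x)+h(y,y)+\Tr h(x,y)$. The definitions and the equality $\p T_i=T_{i+2}$ give
\begin{equation}\label{incl}
\pi B_i\subset B_{i+1}\subset B_i,\qquad C_i:=B_{i+1}+\pi B_{i-1}\subset Z_i .
\end{equation}
Let $V_i$ be the $\kappa$-vector space $B_i/Z_i$. Almost all $V_i$ vanish, since $B_i=L=B_{i+1}$ for $i\ll0$ and $B_i=A_i=\pi B_{i-1}$ for $i\gg0$.

The space $V_i$ carries the alternating form $b_i=\pi^{-i}h\bmod\pi$. If $i$ is symplectic, then $b_i$ is nondegenerate, and we put $G_i=\mathrm{Sp}(V_i,b_i)$. If $i$ is orthogonal, then the congruence
\begin{equation}\label{q}
h(x,x)\equiv\Tr(\pi^iq_i(x))\mod T_{i+1}
\end{equation}
defines a quadratic form $q_i:V_i\to\kappa$ with polar form $b_i$. By the definition of $Z_i$, it is anisotropic on the radical of $b_i$. As $\kappa$ is perfect, this radical has dimension at most one. We put $G_i=\mathrm{O}(V_i,q_i)_{\mathrm{red}}$.

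Let $r=\dim V_i$. The group $G_i$ is smooth with reductive identity component. Its dimension is $\binom{r+1}{2}$ for symplectic $i$ and $\binom r2$ for orthogonal $i$. It is connected unless $i$ is orthogonal and $r$ is even and positive. In that case it has two components, and reflections lie in the nontrivial one \cite[Appendix C]{Co}.

\begin{Def}
A symplectic integer $k$, or the lattice $L_k$, is \emph{of type I} if $A_k\neq B_k$, and \emph{of type II} otherwise. An orthogonal integer $i$ is \emph{bound} if $i-1$ or $i+1$ is of type I, and \emph{free} otherwise. We write $\beta$ for the number of $j$ of type I such that $j+2$ is of type II.
\end{Def}

\begin{Lem}\label{types}
\textup{(a)} If $k$ is of type I, there is $v\in A_k\cap B_{k-1}$ with $\pi v\in B_{k+1}$, $q_{k-1}(v)\neq0$ and $q_{k+1}(\pi v)\neq0$.

\textup{(b)} If $i$ is bound, then $\dim V_i$ is odd. If $i$ is free, then $V_i=L_i/\pi L_i$ has even dimension.
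\end{Lem}

\begin{proof}
(a) Choose $v\in A_k\setminus B_k$ with $\pi v\in B_k$. Since $T_k=\p T_{k-1}$, we have $h(v,v)\in T_{k-1}\setminus T_k$, and hence $h(\pi v,\pi v)\in T_{k+1}\setminus T_{k+2}$.

(b) The vectors $v$ and $\pi v$ of (a) give nonzero elements of the radicals of $b_{k-1}$ on $V_{k-1}$ and of $b_{k+1}$ on $V_{k+1}$. This settles the bound case. Let $i$ be free. From $A_i\subset A_{i-1}=B_{i-1}$ and $T_{i-1}=T_i$ we get $B_i=A_i$. By \eqref{Ai}, $A_i=L_i+A_{i+1}+\pi A_{i-1}=L_i+C_i$. So $L_i/\pi L_i$ maps onto $V_i$, and the claim follows because the alternating form $b_i$ is nondegenerate on $L_i/\pi L_i$.
\end{proof}

\begin{Rmk}\label{base}
Unless stated otherwise, $R$ denotes the ring of integers of a finite unramified extension of $F$. Then $L_R=L\otimes_AR$ is a hermitian lattice over $B\otimes_AR$, with the same $\pi$ and $d$. Its sublattices $A_i,B_i,Z_i$ are Galois stable and meet $L$ in the corresponding sublattices of $L$. By Galois descent they are obtained from those of $L$ by extension of scalars. All our constructions therefore commute with the passage from $L$ to $L_R$.
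\end{Rmk}

\subsection{The lattices in Case 1}
The next lemma shows that for $d=2$ our types and groups are those of \cite{C2}, where $Z_i$ is called $Y_i$ when $i$ is even. It is not used in Sections 3 and 4.

\begin{Lem}\label{caseone}
Let $d=2$. An even integer $i$ is of type I if and only if $\ord h(x,x)=i$ for some $x\in L_i$. There is a basis of $L$ consisting of vectors $e_\mu\in L_{i_\mu}$, with one \emph{marked} vector in each $L_i$ of type I, such that
\[
B_i=\bigoplus_\mu\pi^{a_\mu(i)}Be_\mu,\qquad
a_\mu(i)=\begin{cases}1&\text{if $e_\mu$ is marked and $i=i_\mu$},\\ \max\{0,i-i_\mu\}&\text{otherwise.}\end{cases}
\]
The groups $G_i$ are as follows.
\[
\begin{array}{l|l}
\text{$i$ even, of type II}&\mathrm{Sp}(n_i)\\
\text{$i$ even, of type I, $n_i$ odd}&\mathrm{Sp}(n_i-1)\\
\text{$i$ even, of type I, $n_i$ even}&\mathrm{Sp}(n_i-2)\\
\text{$i$ odd, free}&\mathrm{O}(L_i/\pi L_i,q_i)\\
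\text{$i$ odd, bound}&\mathrm{SO}(n_i+1)
\end{array}
\]
\end{Lem}

\begin{proof}
Here $T_i=F\cap\pi^{i+1}B$. So $B_i$ is the kernel of the Frobenius-semilinear map $A_i\to\kappa$, $x\mapsto\pi^{-i}h(x,x)\bmod\pi$. This map kills the summands $j\neq i$ in \eqref{Ai}, and it is zero if $i$ is odd. When it is nonzero, its kernel on $L_i/\pi L_i$ is a hyperplane. Lift a basis of this hyperplane and complete it by a marked vector. Any basis will do for the other $L_i$.

The rank of $b_i$ is $n_i$ if $A_i=B_i$. Otherwise it is the rank of a nondegenerate form restricted to a hyperplane, so it is whichever of $n_i-1$ and $n_i-2$ is even. The table now follows from Lemma \ref{types}(b).
\end{proof}

\section{Constructing the smooth model}

\subsection{Elementary isometries}
For $i\in\mathbb{Z}$ and $r\in\{1,2\}$ put
\[
\Sigma_{i,r}(L)=\{(v,c)\in B_i^{\,r}\times\pi^i\mathrm{GL}_r(B):c+c^*=v^*v\},\qquad \tau(v,c)=1-vc^{-1}v^* .
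\]
Both $\tau(v,c)$ and its adjoint $\tau(v,c^*)$ preserve $L$, because $v^*L\subset\pi^iB^r$. Moreover
\[
\tau(v,c^*)\,\tau(v,c)=1-v(c^*)^{-1}(c+c^*-v^*v)c^{-1}v^*=1 .
\]
Hence $\tau(v,c)\in\U(L)$. We call these isometries \emph{elementary}.

\begin{Lem}\label{factor}
The elementary isometries generate $\U(L)$.
\end{Lem}

\begin{proof}
Let $g=1-x\in\U(L)$ with $x\neq0$, so that $x+x^*=x^*x$. Write $\pi^iB$ for the ideal generated by $h(xL,L)$. Then $xL\subset A_i$, and $(y,z)\mapsto\pi^{-i}h(xy,z)$ induces a nonzero bilinear form on $L/\pi L$. Such a form is nondegenerate on some line or, if it is alternating, on some plane.

Lift a basis of this line or plane to $u\in L^r$. Put $v=xu\in A_i^{\,r}$ and $c=v^*u\in\pi^i\mathrm{GL}_r(B)$. Then
\[
c+c^*=u^*(x^*+x)u=v^*v .
\]
The diagonal entries of this equation show that $v\in B_i^{\,r}$, so $\tau=\tau(v,c)$ is elementary. We have $\tau u=u-v=gu$. If $gz=z$, then $g^*z=z$, so $v^*z=u^*x^*z=0$ and $\tau z=z$. Thus the fixed space of $\tau^{-1}g$ in $V$ strictly contains that of $g$, and we conclude by induction on its codimension.
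\end{proof}

\subsection{Construction of $\m$ and $\s$}
Let $\m_i$ be the additive group generated by the operators $\pi^{-i}vw^*$ with $v,w\in B_i$. It is a $B$-module stable under $*$. Put
\[
\m=\sum_i\m_i,\qquad S(x)=x+x^*,\qquad \s=S(\m)\subset\m .
\]

\begin{Lem}\label{ring}
\textup{(a)} We have $\m A_i\subset B_i$ and $\m Z_i\subset C_i$. If $j\neq i$, then $\m_jA_i\subset C_i$.

\textup{(b)} The module $\m$ has finite index in $\End_B(L)$ and is closed under multiplication. For every $x\in\m$ we have $x^*x\in\s$.
\end{Lem}

\begin{proof}
(a) Let $v,w\in B_j$ and $z\in A_i$. Then $h(w,z)\in\pi^{\max\{i,j\}}B$. So $\pi^{-j}h(w,z)v$ lies in $B_j\subset B_{i+1}$ if $j>i$, and in $\pi^{i-j}B_j\subset\pi B_{i-1}$ if $j<i$. If $j=i$ it lies in $B_i$, and even in $\pi B_i\subset C_i$ when $z\in Z_i$.

(b) Since $A_0=L$, part (a) gives $\m\subset\End_B(L)$, and $\m_0$ already has full rank. From $\m B_i\subset B_i$ we get $\m\m_i\subset\m_i$. The identity
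\begin{equation}\label{polar}
(x+y)^*(x+y)=x^*x+y^*y+S(x^*y)
\end{equation}
reduces the last claim to the case $x=\pi^{-i}vw^*$. Then $x^*x=(\pi\bar\pi)^{-i}h(v,v)\,ww^*$. The scalar here lies in $\p^{-i}T_i=T_{-i}$, so it equals $\Tr a$ for some $a\in\pi^{-i}B$. Hence $x^*x=S(a\,ww^*)\in\s$.
\end{proof}

\subsection{The group scheme $\underline G$}
Regard the free $A$-modules $\m$ and $\s$ as affine spaces over $A$, of dimensions $2n^2$ and $n^2$. By Lemma \ref{ring}(b), $x\mapsto x^*x$ is a quadratic map from $\m$ to $\s$. So
\[
\rho:\m\longrightarrow\s,\qquad\rho(x)=S(x)+x^*x=(1+x)^*(1+x)-1
\]
is a morphism over $A$. Let $\underline G$ be its fiber over $0$. We denote a point $x$ of $\underline G$ by $g=1+x$.

\begin{Thm}\label{model}
The scheme $\underline G$ is a smooth affine group scheme over $A$ with generic fiber $\U(V,h)$. For every \'etale $A$-algebra $R$, the group $\underline G(R)$ is the isometry group of $L\otimes_AR$.
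\end{Thm}

\begin{proof}
Let $x$ be a point of $\underline G$ with values in a field $k$. By \eqref{polar}, the differential of $\rho$ at $x$ is $y\mapsto S(y+x^*y)$. Since $x+x^*+x^*x=0$ in $\m\otimes_Ak$, this differential sends $y+xy$ to $S(y)$. It is therefore onto $\s\otimes_Ak$, and $\underline G$ is smooth by the Jacobian criterion.

The generic fiber is $\U(V,h)$. Its multiplication $(x,y)\mapsto x+y+xy$ and its inversion $x\mapsto x^*$ are defined over $A$ on $\m$. By flatness they preserve $\underline G$ and make it a group scheme.

If $1+x\in\underline G(A)$, then both $1+x$ and its inverse $1+x^*$ preserve $L$, so $\underline G(A)\subset\U(L)$. Every elementary isometry lies in some $1+\m_i$, so equality holds by Lemma \ref{factor}. By Remark \ref{base}, the same is true over every finite unramified extension of $A$. An \'etale $A$-algebra is a finite product of such extensions and of fields containing $F$.
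\end{proof}

These properties characterize $\underline G$ \cite[Proposition 3.7]{GY}.

\section{The special fiber}

Let $\tilde G=\underline G\otimes_A\kappa$. By smoothness and Hensel's lemma, every point of $\tilde G(\bar\kappa)$ is the reduction of an element of some $\U(L_R)$.

\subsection{The symplectic and orthogonal quotients}
By Lemma \ref{ring}(a), the ring $\m$ acts on $V_i$, and $\m_j$ acts as zero for $j\neq i$. This gives a homomorphism $\tilde G\to\mathrm{GL}(V_i)$. It factors through $G_i$, because $\tilde G$ is reduced and its points lift to isometries. Let $\varphi:\tilde G\to\prod_iG_i$ be the product of these homomorphisms.

\begin{Thm}\label{phi}
The homomorphism $\varphi$ is smooth, and its kernel is unipotent.
\end{Thm}

\begin{proof}
For smoothness we show that $d\varphi$ is onto. An element $x\in\m_i$ with $S(x)=0$ gives a tangent vector of $\tilde G$ at the identity. Its image is the action of $x$ on $V_i$ in the $i$-th factor, and zero in the others. Put $r=\dim V_i$ and let $v,w\in B_i$.

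For symplectic $i$, take $x=\theta_i^{-1}vv^*$. Up to a unit it acts as $z\mapsto b_i(v,z)v$. These maps span a copy of the symmetric tensors in $V_i\otimes V_i$, of dimension $\binom{r+1}{2}$.

For orthogonal $i$, take $x=\pi^{-i}vw^*-\bar\pi^{-i}wv^*$. It acts as $z\mapsto b_i(w,z)v-b_i(v,z)w$. These maps span a copy of the alternating tensors, of dimension $\binom r2$. Indeed, a tensor acting as zero lies in $V_i\otimes\operatorname{rad}b_i$ and so has rank at most one, whereas a nonzero alternating tensor has rank at least two. In both cases we obtain all of $\operatorname{Lie}G_i$.

Now let $1+x\in\U(L_R)$ reduce to a point of the kernel. We may assume that $R=A$. Then $xB_i\subset Z_i$, so Lemma \ref{ring}(a) gives $x^3A_i\subset C_i\subset A_{i+1}+\pi L$ for all $i$. Hence $x^{3m}L\subset A_m+\pi L=\pi L$ for large $m$. The powers of $x$ therefore tend to zero, and $x$ is nilpotent in $\m/\p\m$. So every geometric point of the smooth group $\ker\varphi$ has $2$-power order, and $\ker\varphi$ is unipotent.
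\end{proof}

\subsection{The component group}
Let $\Pi$ be the group of components of $\tilde G\otimes_\kappa\bar\kappa$, and let $\mathcal I$ be the finite set of orthogonal $i$ with $V_i\neq0$. For each $k$ of type I, link $k-1$ to $k+1$. Both lie in $\mathcal I$ by Lemma \ref{types}. This divides $\mathcal I$ into runs of consecutive orthogonal integers, which we call \emph{chains}. Each free $i\in\mathcal I$ is a chain by itself. The other chains consist of bound integers. They end at the integers $j+1$ with $j$ of type I and $j+2$ of type II, so there are $\beta$ of them.

Let $i$ be orthogonal. If $v\in B_i$ and $c\in\pi^iB$ has trace $h(v,v)$, then $q_i(v)=\pi^{-i}c\bmod\pi$ by \eqref{q}. So $v$ occurs in $\Sigma_{i,1}(L)$ exactly when $q_i(v)\neq0$, and $\Sigma_{i,1}(L)$ is nonempty exactly when $i\in\mathcal I$. The isometry $\tau(v,c)$ acts on $V_i$ as the reflection in $v$, and trivially on the other $V_j$.

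\begin{Lem}\label{generators}
For $i\in\mathcal I$, all $\tau(v,c)$ with $(v,c)\in\Sigma_{i,1}(L_R)$, for all $R$, have the same class $\gamma_i\in\Pi$. These classes generate $\Pi$. Each $\gamma_i$ is central, satisfies $\gamma_i^2=1$, and depends only on the chain of $i$. The Galois action on $\Pi$ is trivial.
\end{Lem}

\begin{proof}
Fix any $i\in\mathbb{Z}$ and $r\in\{1,2\}$. Let $\mathfrak k$ be the kernel of $c\mapsto c+c^*$ on $\pi^i\mathrm{M}_r(B)$, and let $\lambda$ be an $A$-linear section of this map over its image. For $v\in B_i^{\,r}$, the matrix $v^*v$ lies in that image by \eqref{trace}. So the solutions of $c+c^*=v^*v$ are the matrices $c=\lambda(v^*v)+c_0$ with $c_0\in\mathfrak k$.

Let $X$ be the open subscheme of the affine space $B_i^{\,r}\oplus\mathfrak k$ over $A$ on which the norm of $\det(\pi^{-i}c)$ is invertible. Then $X(R)=\Sigma_{i,r}(L_R)$ for all $R$. The formula for $\tau$ defines a morphism $X\to1+\m$, which factors through $\underline G$ because $X$ is flat. The scheme $X\otimes\bar\kappa$ is open in an affine space, so it maps into a single component of $\tilde G\otimes\bar\kappa$.

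This is the identity component if $X(A)$ has a point with $v=0$. For $r=2$ such a point is given by $c=\left(\begin{smallmatrix}0&\pi^i\\-\bar\pi^i&0\end{smallmatrix}\right)$, and for $r=1$ with $i$ symplectic by $c=\theta_i$. The remaining nonempty families define the classes $\gamma_i$. These generate $\Pi$ by Lemma \ref{factor} applied to the $L_R$. They have representatives in $\U(L)$, so the Galois action is trivial.

The identities $g\tau(v,c)g^{-1}=\tau(gv,c)$ and $\tau(v,c)^{-1}=\tau(v,\bar c)$ show that $\gamma_i$ is central and that $\gamma_i^2=1$. Finally, let $k$ be of type I and take $v$ as in Lemma \ref{types}(a). Then $\tau(v,c)=\tau(\pi v,\pi\bar\pi c)$ gives $\gamma_{k-1}=\gamma_{k+1}$.
\end{proof}

It remains to separate the chains. By Hilbert's Theorem 90, an element of $E$ of norm one has the form $\Delta=\bar z/z$. Putting $\sgn\Delta=\ord z\bmod2$ defines a homomorphism to $\mathbb{Z}/2\mathbb{Z}\subset\kappa$. Let $\epsilon=\bar\pi/\pi$, so that $\ord(\epsilon-1)=d-1$. Since $B=A[\pi]$, we have $\bar z/z\equiv1\bmod\pi^d$ for $z\in F^\times B^\times$. Hence $\Delta\equiv1$ or $\epsilon\bmod\pi^d$ according as $\sgn\Delta=0$ or $1$. In other words,
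\begin{equation}\label{sgn}
\frac{\Delta-1}{\epsilon-1}\in B\qquad\text{and}\qquad\sgn\Delta=\frac{\Delta-1}{\epsilon-1}\bmod\pi .
\end{equation}
The same holds over every $R$.

\begin{Lem}\label{character}
Let $k$ be a symplectic integer of type II. There is a homomorphism $\chi_k:\Pi\to\mathbb{Z}/2\mathbb{Z}$ with $\chi_k(\gamma_i)=1$ for $i<k$ and $\chi_k(\gamma_i)=0$ for $i>k$.
\end{Lem}

\begin{proof}
Let $h_1$ and $h_2$ be Gram matrices of $L'=\bigoplus_{j<k}L_j$ and $L''=\bigoplus_{j\geq k}L_j$. Below, $\mathrm{M}$ stands for the integral matrices of the appropriate size. We have $h_2\in\pi^k\mathrm{M}$ and $h_1^{-1}\in\pi^{1-k}\mathrm{M}$. The lattice $A_k$ is the sum of $L''$ and $\pi^k$ times the dual of $L'$, so it has Gram matrix $(\pi\bar\pi)^kh_1^{-1}\oplus h_2$. Since $A_k=B_k$, the diagonal entries of $h_2$ lie in $T_k$, and those of $h_1^{-1}$ lie in $T_{-k}=T_{1-k}$. By \eqref{trace} we can write
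\[
h_2=s+s^*,\qquad h_1^{-1}=t+t^*,\qquad\text{with } s\in\pi^k\mathrm{M},\quad t\in\pi^{1-k}\mathrm{M}.
\]

\emph{Step 1: a determinant of norm one.}
Let $g\in\U(L_R)$ have blocks $g_{ab}$ with respect to $L'\oplus L''$. Then $g_{11}^*h_1g_{11}=h_1-g_{21}^*h_2g_{21}$. The map $y\mapsto g_{21}^*sg_{21}+y^*ty$ is a contraction of $\pi^k\mathrm{M}$, because $ty$ and $y^*t$ lie in $\pi\mathrm{M}$. Let $y$ be its fixed point, and put $u=1-h_1^{-1}y\in1+\pi\mathrm{M}$. Then
\[
u^*h_1u=h_1-(y-y^*ty)-(y-y^*ty)^*=h_1-g_{21}^*h_2g_{21}=g_{11}^*h_1g_{11}.
\]
So $\Delta(g)=\det g_{11}/\det u$ has norm one.

\emph{Step 2: $\sgn\Delta(g)$ depends only on the class of $g$ in $\Pi$.}
The entries of $g$ and their conjugates are given by elements of $\mathcal O=B\otimes_AA[\underline G]$. Apply the contraction $d$ times, starting from $0$, and expand $1/\det u$ as a geometric series truncated after $d$ terms. This produces $P\in\mathcal O$ with $P(g)\equiv\Delta(g)\bmod\pi^d$ for all $R$ and all $g\in\U(L_R)$.

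An element of $\mathcal O$ whose values at all these points are divisible by $\pi$ lies in $\pi\mathcal O$. Indeed, $\mathcal O/\pi\mathcal O=\kappa[\tilde G]$ is reduced, and all points of $\tilde G$ lift. Using this $d-1$ times, we deduce from \eqref{sgn} that $(P-1)/(\epsilon-1)\in\mathcal O$. Its reduction is a regular function on $\tilde G$ whose value at the reduction of $g$ is $\sgn\Delta(g)\in\{0,1\}$. It is therefore constant on each geometric component, and defines a function $\chi_k$ on $\Pi$.

\emph{Step 3: the values of $\chi_k$.}
Let $i\in\mathcal I$ and choose $v\in B_i$ with $q_i(v)\neq0$. If $i<k$, the $L''$-component of $v$ lies in $A_k=B_k\subset B_{i+1}$. If $i>k$, its $L'$-component lies in $\pi^{i-k}A_k=\pi^{i-k}B_k\subset\pi B_{i-1}$. By \eqref{incl}, that component lies in $Z_i$, and deleting it does not change $q_i(v)$. So $\gamma_i$ has a representative $\tau(v,c)$ in $\U(L')$ if $i<k$, and in $\U(L'')$ if $i>k$.

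Hence $\U(L')\times\U(L'')$ maps onto $\Pi$. On this subgroup $y=0$, so $\Delta(g)=\det g_{11}$ is multiplicative. Thus $\chi_k$ is a homomorphism, and $\chi_k(\gamma_i)=0$ for $i>k$. For $i<k$ we have
\[
\det\tau(v,c)=1-h(v,v)/c=-\bar c/c=\bar z/z,\qquad\text{where } z=(\pi-\bar\pi)c .
\]
Since $\ord z=d+i$ is odd, $\chi_k(\gamma_i)=1$.
\end{proof}

\subsection{The maximal reductive quotient}
For each $j$ of type I with $j+2$ of type II, put $\psi_j=\chi_{j+2}$. As the Galois action on $\Pi$ is trivial, these characters define a homomorphism $\psi=(\psi_j)_j:\tilde G\to(\mathbb{Z}/2\mathbb{Z})^\beta$ over $\kappa$.

\begin{Thm}\label{main}
The homomorphism
\[
\varphi\times\psi:\tilde G\longrightarrow\prod_iG_i\times(\mathbb{Z}/2\mathbb{Z})^\beta
\]
is surjective, and its kernel is smooth, connected and unipotent. Its target is thus the maximal reductive quotient of $\tilde G$.
\end{Thm}

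\begin{proof}
By Theorem \ref{phi}, the homomorphism is smooth and its kernel $K$ is smooth and unipotent.

Let $\alpha$ be the number of free $i\in\mathcal I$. By Lemma \ref{types}(b), the component group of $\prod G_i$ is $(\mathbb{Z}/2\mathbb{Z})^\alpha$. Since $\gamma_i$ is represented by an isometry acting as a reflection on $V_i$ and trivially on the other $V_j$, the map $\varphi$ sends the classes of the free chains to the standard basis of this group. It sends the classes of the other $\beta$ chains to zero. On those $\beta$ classes the matrix of $\psi$ is triangular with unit diagonal, by Lemma \ref{character}. So $\Pi$ maps onto the component group $(\mathbb{Z}/2\mathbb{Z})^{\alpha+\beta}$ of the target. By Lemma \ref{generators} we have $\#\Pi\leq2^{\alpha+\beta}$, so this map is bijective.

It follows that $\varphi\times\psi$ is surjective and that $K\subset\tilde G^\circ$. Over $\bar\kappa$, the connected group $\tilde G^\circ/K^\circ$ is a finite cover of $\prod G_i^\circ$, so it is reductive. Its finite normal subgroup $K/K^\circ$ is central, and hence consists of semisimple elements. Being unipotent, this subgroup is trivial.
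\end{proof}

\section{Comparison of volumes and final formulas}

Let $\mathfrak M=\End_B(L)$, and let $\mathfrak S$ be the lattice of self-adjoint $y\in\End_E(V)$ with $h(L,yL)\subset B$. Define the integer $N$ by
\[
f^N=[\mathfrak S:\s]\,/\,[\mathfrak M:\m].
\]

\begin{Lem}\label{exponent}
If $d=2$, then $N$ is given by \eqref{N}.
\end{Lem}

\begin{proof}
Use the basis of Lemma \ref{caseone} to write an endomorphism as $x=\sum x_{\mu\nu}e_\mu e_\nu^*$. The adjoint then corresponds to the conjugate transpose of $(x_{\mu\nu})$. The map $z\mapsto(h(e_\nu,z))_\nu$ sends $L$ onto $\bigoplus\pi^{i_\nu}B$. So $\mathfrak M$ is defined by $\ord x_{\mu\nu}\geq-i_\nu$, and $\mathfrak S$ consists of the hermitian matrices with $\ord x_{\mu\nu}\geq-i_\mu-i_\nu$.

By definition, $\m$ is given by $\ord x_{\mu\nu}\geq-m_{\mu\nu}$, where $m_{\mu\nu}=\max_i\,(i-a_\mu(i)-a_\nu(i))$. If we ignore the marks, this maximum is $\min\{i_\mu,i_\nu\}$, and it is attained exactly on the closed interval between $i_\mu$ and $i_\nu$. Marks affect only even values of $i$. Hence
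\[
m_{\mu\nu}=\begin{cases}i_\mu-1&\text{if $i_\mu=i_\nu$ and $e_\mu$ or $e_\nu$ is marked},\\ \min\{i_\mu,i_\nu\}&\text{otherwise.}\end{cases}
\]
Finally, $\s$ consists of the hermitian matrices in $\m$ with $x_{\mu\mu}\in T_{-m_{\mu\mu}}=\p^{1-\lceil m_{\mu\mu}/2\rceil}$.

A pair $\mu<\nu$ and a diagonal position $\mu$ therefore contribute to $N$ the amounts
\begin{gather*}
(i_\mu+i_\nu-m_{\mu\nu})-(i_\mu+i_\nu-2m_{\mu\nu})=m_{\mu\nu},\\
(i_\mu+1-\lceil m_{\mu\mu}/2\rceil)-(i_\mu-m_{\mu\mu})=1+\lfloor m_{\mu\mu}/2\rfloor,
\end{gather*}
respectively. Without marks, these add up to the first three sums in \eqref{N}. A mark in $L_i$ lowers $n_i-1$ terms of the first kind and one term of the second kind, each by $1$.
\end{proof}

Let $\underline G'(A/\p^\ell)$ be the group of automorphisms of $L/\p^\ell L$ that preserve $h$ modulo $\p^\ell B$. The local density of $(L,h)$ is
\[
\beta_L=\lim_{\ell\to\infty}f^{-\ell n^2}\,\#\underline G'(A/\p^\ell).
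\]

\begin{Thm}\label{density}
We have
\[
\beta_L=f^{N-n^2}\,\#\tilde G(\kappa)=2^\beta f^N\prod_if^{-\dim G_i}\,\#G_i(\kappa).
\]
If $d=2$, and in particular in Case 1, then $N$ is given by \eqref{N} and the $G_i$ by Lemma \ref{caseone}.
\end{Thm}

\begin{proof}
Give $\mathfrak M$ volume one, and put $\Omega_\ell=\{g\in\mathfrak M:g^*g-1\in\p^\ell\mathfrak S\}$. These compact sets decrease to $\U(L)$. So for large $\ell$ they lie in the open neighborhood $\mathrm{GL}_B(L)\cap(1+\m)$ of $\U(L)$. For such $\ell$ we have $\#\underline G'(A/\p^\ell)=f^{2\ell n^2}\operatorname{vol}\Omega_\ell$.

Take $\ell$ so large that also $\p^\ell\mathfrak S\subset\p\s$. Then $\Omega_\ell$ is contained in the union of the cosets $1+x+\p\m$ indexed by $\tilde G(\kappa)$. Each coset has volume $f^{-2n^2}[\mathfrak M:\m]^{-1}$. The differential of $\rho$ at $x$ is onto modulo $\p$. By Hensel's lemma, $\rho$ therefore carries the uniform probability measure on $x+\p\m$ to the one on $\p\s$. So the proportion of each coset that lies in $\Omega_\ell$ is
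\[
[\p\s:\p^\ell\mathfrak S]^{-1}=f^{(1-\ell)n^2}[\mathfrak S:\s].
\]
Hence $\operatorname{vol}\Omega_\ell=f^{N-n^2-\ell n^2}\#\tilde G(\kappa)$, which gives the first equality.

The kernel $K$ in Theorem \ref{main} is smooth, connected and unipotent of dimension $n^2-\sum\dim G_i$, so it has $f^{\dim K}$ rational points. By Lang's theorem, $\varphi\times\psi$ is onto on $\kappa$-points. This gives the second equality.
\end{proof}

\appendix
\section{Comparison with Cho's constructions, and an example}

We assume that we are in \textit{Case 1}. Only the definitions of \cite{C2} are used here.

\subsection{The model}
Let $X_i$ and $W_i$ be the sets of $z\in A_i$ with $h(z,A_i)\subset\pi^{i+1}B$ and with $h(z,B_i)\subset\pi^{i+1}B$, respectively. The model in \cite[Section 3]{C2} is the fiber over $h$ of the map $g\mapsto h(g\,\cdot,g\,\cdot)$ from the invertible part of $1+M'$ to $h+H'$. Here $M'$ is the lattice of $x$ with $xA_i\subset B_i$ and $xW_i\subset X_i$ for all $i$. The lattice $H'$ consists of the forms $h(\cdot,y\,\cdot)$ with $y=y^*$ such that, for all $i$,
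\[
h(L,yA_i)\subset\pi^iB,\qquad h(A_i,yW_i)\subset\pi^{i+1}B,\qquad h(z,yz)\in T_i\ \text{ for } z\in A_i .
\]

An endomorphism preserves all $A_i$ if and only if it preserves $L$ and its dual, and then its adjoint does too. The spaces $B_i/X_i$ and $W_i/X_i$ are each other's orthogonal complements in $A_i/X_i=L_i/\pi L_i$. So $x\in M'$ if and only if both $x$ and $x^*$ map every $A_i$ into $B_i$. In the coordinates of Lemma \ref{exponent}, the condition $xA_i\subset B_i$ reads $\ord x_{\mu\nu}\geq a_\mu(i)-\max\{i,i_\nu\}$. The largest of these bounds and of the corresponding bounds from $x^*$ is $-m_{\mu\nu}$. Hence $M'=\m$.

The first two conditions on $y$ now say that $y\in\m$. The third then says that $y_{\mu\mu}\in T_{-i_\mu}=T_{-m_{\mu\mu}}$. Thus $H'$ corresponds to $\s$, and the scheme of \cite[Theorem 3.8]{C2} is our $\underline G$.

\subsection{The characters}
Let $j$ be of type I and $k=j+2$ of type II, and write $L=L'\oplus L''$ as in Lemma \ref{character}. Up to a rescaling of $h$, the construction in \cite[Section 4.2]{C2} produces a lattice $\hat L=\hat L'\oplus L''$, either in $V$ or in the orthogonal sum of $V$ and a line. Isometries of $L$, extended by the identity on that line, preserve $\hat L$. The lattice $\hat L'$ is the sum of a nonzero $\pi^{j+1}$-modular lattice and a $\pi^{j+2}$-modular lattice of type II. Cho's character is the Dickson invariant on the space $V_{j+1}$ of $\hat L$.

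For $\hat L$, the integer $j+1$ is free, and it is the only element of $\mathcal I$ below $k$. So the Dickson invariant and the character $\chi_k$ of $\hat L$ agree on every $\gamma_i$, and are equal. The characters $\chi_k$ of $L$ and of $\hat L$ both restrict to $\sgn\det g_{11}$ on $\U(L')\times\U(L'')$, which maps onto $\Pi$. Hence our $\psi_j$ is Cho's, and Theorem \ref{main} concerns the same morphism as \cite[Theorem 4.12]{C2}.

\subsection{An example}
Let $L=B$ with $h(x,y)=\bar xy$. Then $\m=\pi B$, $\s=\p$ and $N=0$. For $x=\pi(z_1+\pi z_2)$ we have $\rho(x)\equiv(\pi+\bar\pi)z_1+\pi\bar\pi z_1^2\bmod\p^2$, and both coefficients generate $\p$. So $\tilde G$ is a disjoint union of two affine lines. Correspondingly, $\mathcal I=\{-1,1\}$ is a single chain, all $G_i$ are trivial, and $\psi=\sgn$. Theorem \ref{density} gives $\beta_L=f^{-1}\cdot2f=2$. This agrees with a direct count, since the norms of units have index two in $A^\times$. (The last line of \cite[Appendix B]{C2} omits the factor $f^{-1}$.)

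\end{document}
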